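\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mats}{\operatorname{S}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A reduction theorem for range-compatible homomorphisms}
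\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $U$ and $V$ be finite-dimensional vector spaces over a field with more than $2$ elements, and set $n:=\dim V$. Given a linear space $\calS$ of operators from $U$ to $V$, we study the additive maps $F:\calS\to V$ that send each operator into its range. De Seguins Pazzis has classified them when $\codim\calS\leq 2n-3$.

We prove a reduction theorem that makes no assumption on $\calS$. Up to evaluation maps, either these maps belong to an explicit family in characteristic $2$, or they all come from the restriction of $\calS$ to a $t$-dimensional subspace of $U$ on which $\calS$ has dimension at most $\binom t2+1$. Moreover, one can take $t\leq k$ if $k\leq n$ and
$$\codim \calS\leq (k+1)n-\binom{k+1}{2}-2.$$
This bound is optimal for all $1\leq k<n$ and all the fields under consideration. The case $k=1$ is the known classification, and the case $k=2$ yields an explicit classification up to codimension $3n-5$. We conclude with an application to algebraic reflexivity.
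\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main definitions and goals}

In the whole article, $\K$ is a commutative field \emph{with more than $2$ elements}, and $U$ and $V$ are vector spaces over $\K$ of finite dimensions $p$ and $n$. We write $\calL(U,V)$ for the space of linear operators from $U$ to $V$, and $\codim\calS$ for the codimension of a linear subspace $\calS$ in it. A homomorphism is an additive map.

\begin{Def}
A map $F:\calS\to V$ is \textbf{range-compatible} if $F(s)\in\im s$ for all $s\in\calS$. It is \textbf{local} if it has the form $s\mapsto s(x)$ for some $x\in U$.
\end{Def}

These notions come from de Seguins Pazzis's work on large spaces of matrices with bounded rank \cite{dSPclass}. To state his classification theorem, we need two more definitions. For matrix spaces $\calA$ and $\calB$, the space $\calA\vee\calB$ consists of the matrices $\begin{bmatrix}A&C\\0&B\end{bmatrix}$ with $A\in\calA$, $B\in\calB$ and $C$ arbitrary. In characteristic $2$, a \textbf{root-linear form} is an endomorphism $\alpha$ of $(\K,+)$ such that $\alpha(\lambda^2a)=\lambda\alpha(a)$ for all $\lambda,a\in\K$. If $\Mats_r(\K)$ denotes the space of symmetric $r\times r$ matrices, such a form defines a range-compatible homomorphism
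\begin{equation}\label{diag}
M=(m_{i,j})\longmapsto\begin{bmatrix}\alpha(m_{1,1})&\cdots&\alpha(m_{r,r})&0&\cdots&0\end{bmatrix}^T
\end{equation}
on $\Mats_r(\K)\vee\Mat_{n-r,p-r}(\K)$.

\begin{theo}[Second Classification Theorem of \cite{dSPRC1}]\label{old}
Assume that $n\geq2$ and $\codim\calS\leq 2n-3$. The range-compatible homomorphisms on $\calS$ are local, with the following exceptions.
\begin{enumerate}[(i)]
\item If $\dim\calS x=1$ for some $x\in U$, they are the sums of the local maps and of the maps $s\mapsto\alpha(s(x))$, where $\alpha$ is an endomorphism of $(\calS x,+)$.
\item If $\K$ has characteristic $2$ and $\calS$ is represented by $\Mats_r(\K)\vee\Mat_{n-r,p-r}(\K)$ with $r=2$ or $r=n=3$, they are the sums of the local maps and of the maps \eqref{diag}.
\end{enumerate}
In all cases, the linear ones are local.
\end{theo}

Later work has dealt with the field $\F_2$, over which new exceptions occur in codimension $2n-3$ \cite{dSPRC2}, with affine and quasi-range-compatible maps \cite{dSPquasi}, and with symmetric, alternating and Hermitian matrices \cite{dSPsym,dSPherm}. For general spaces of rectangular matrices, $2n-3$ is the largest codimension covered by these articles. It is also the point after which non-local linear maps appear, so going further requires a weaker form of localness.

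For a subspace $W$ of $U$, we write $\calS_{|W}\subset\calL(W,V)$ for the space of restrictions to $W$ of the operators of $\calS$.

\begin{Def}
A homomorphism $F:\calS\to V$ is \textbf{local modulo $W$} if there exists $x\in U$ such that $F(s)-s(x)\in s(W)$ for all $s\in\calS$.
\end{Def}

This means that $F(s)=s(x)+G(s_{|W})$ for some range-compatible homomorphism $G$ on $\calS_{|W}$. Conversely, every such $G$ yields a range-compatible homomorphism on $\calS$. Theorem \ref{old} is the case $k=1$ of our main result.

\begin{theo}\label{main}
Let $0\leq k\leq n$, and let $\calS$ be a linear subspace of $\calL(U,V)$ such that
$$\codim\calS\leq (k+1)n-\binom{k+1}{2}-2.$$
Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a subspace $W$ of $U$, of dimension $t\leq k$, such that $\dim\calS_{|W}\leq\binom t2+1$ and every range-compatible homomorphism on $\calS$ is local modulo $W$.
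\item $\K$ has characteristic $2$ and, for some $r\geq 2$, the space $\calS$ is represented by a subspace of $\Mats_r(\K)\vee\Mat_{n-r,p-r}(\K)$ on which the range-compatible homomorphisms are the sums of the local maps and of the maps \eqref{diag}. The linear ones are then local.
\end{enumerate}
\end{theo}

We check at once that the bound is optimal whenever $1\leq k<\min(n,p)$, even for linear maps. Set $r:=k+1$. Denote by $\Mata_r(\K)$ the space of alternating matrices, by $E_{i,j}$ the matrix units, and by $e_i$ the vectors of the standard basis. The space
$$\calS:=\bigl(\Mata_r(\K)\oplus\K E_{r,r}\bigr)\vee\Mat_{n-r,p-r}(\K)$$
has codimension $(k+1)n-\binom{k+1}2-1$. Set $F(M):=m_{r,r}\,e_r$. If $y^TM=0$ and $A$ is the upper-left $r\times r$ block of $M$, then evaluating the quadratic form of $A$ at $(y_1,\dots,y_r)$ gives $m_{r,r}y_r^2=0$, and hence $y^TF(M)=0$. Thus $F$ is range-compatible.

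Assume that $F(M)-Mx\in MW$ for all $M\in\calS$, and let $y\in\K^r\setminus\{0\}$, padded with zeros when necessary. The linear form $M\mapsto y^T(F(M)-Mx)$ vanishes wherever all the forms $M\mapsto y^TMw$ with $w\in W$ do, so it is one of them. Hence some $x(y)\in x+W$ satisfies $y^TF(M)=y^TM\,x(y)$ for all $M\in\calS$. Testing this on $\Mata_r(\K)\vee\Mat_{n-r,p-r}(\K)$ gives $x(y)\in\K y$, and testing it on $E_{r,r}$ gives $x(y)=y$ if $y_r=1$. So $x+W$ contains the affine hyperplane $y_r=1$ of $\K^r$, as well as the point $x(e_1)$, which lies outside of it. Therefore $\dim W\geq k+1$, and neither outcome of Theorem \ref{main} holds. For $k=1$, this is the example of \cite{dSPRC1} up to a change of bases.

\subsection{Additional definitions and notation}

For $y$ in the dual space $V^\star$, $s\in\calL(U,V)$ and $x\in U$, we abbreviate $y\circ s$ to $ys$ and $y(s(x))$ to $ysx$. A map $F$ is range-compatible if and only if $ys=0$ implies $yF(s)=0$. For a range-compatible homomorphism, $yF(s)$ is therefore an additive function of $ys$.

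For integers $m$ and $t\geq0$, we set
$$\nu_m(t):=\sum_{i=0}^{t-1}\max(m-i,0).$$
This is non-decreasing in $m$ and in $t$. It is at least $mt-\binom t2$, with equality if $t\leq m+1$. We also have
\begin{equation}\label{nu}
\nu_m(t+t')=\nu_m(t)+\nu_{m-t}(t')\qquad\text{and}\qquad\nu_n(t)=\sum_{i=1}^n\min(i,t).
\end{equation}

\begin{Def}
A subspace $W$ of $U$, of dimension $t\geq1$, is \textbf{thin} for $\calS$ if $\codim\calS_{|W}\geq\nu_n(t)-1$.
\end{Def}

This implies $\dim\calS_{|W}\leq\binom t2+1$, and the converse holds if $t\leq n+1$. In particular, a line $\K x$ is thin if and only if $\dim\calS x\leq1$.

\begin{Def}
A \textbf{symmetrizer} of $\calS$ is a linear map $\iota:V^\star\to U$ such that $ys\iota(y')=y's\iota(y)$ for all $s\in\calS$ and $y,y'\in V^\star$.
\end{Def}

Assume that $\K$ has characteristic $2$, and let $\iota$ be a symmetrizer and $\alpha$ a root-linear form. Then $y\mapsto\alpha(ys\iota(y))$ is linear for each $s\in\calS$, so there is a unique vector $\Delta_{\iota,\alpha}(s)\in V$ such that
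$$\forall y\in V^\star,\quad y\Delta_{\iota,\alpha}(s)=\alpha\bigl(ys\iota(y)\bigr).$$
The right-hand side is additive in $s$ and vanishes if $ys=0$. Hence $\Delta_{\iota,\alpha}$ is a range-compatible homomorphism. It is the coordinate-free version of \eqref{diag}.

\subsection{The Reduction Theorem and the Third Classification Theorem}

Theorem \ref{main} follows from a result that holds for every operator space.

\begin{theo}[Reduction Theorem]\label{red}
Let $\calS$ be a linear subspace of $\calL(U,V)$.
\begin{enumerate}[(a)]
\item If $W$ is a maximal thin subspace for $\calS$, then every range-compatible homomorphism on $\calS$ is local modulo $W$.
\item Assume that $\calS$ has no thin subspace. Then every range-compatible homomorphism on $\calS$ is local, unless $\K$ has characteristic $2$ and $\calS$ has a non-zero symmetrizer $\iota$. In that case, $\iota$ is unique up to a scalar, and the range-compatible homomorphisms are the sums of the local maps and of the maps $\Delta_{\iota,\alpha}$.
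\end{enumerate}
\end{theo}

For $k=2$, the space $\calS_{|W}$ in Theorem \ref{main} has dimension at most $2$, and everything can be made explicit. We write $\calS W$ for the sum of the subspaces $s(W)$ with $s\in\calS$.

\begin{theo}[Third Classification Theorem]\label{third}
Assume that $n\geq2$ and $\codim\calS\leq3n-5$, and that some range-compatible homomorphism on $\calS$ is non-local. Then one of the following situations occurs, and the range-compatible homomorphisms on $\calS$ are exactly the sums of the local maps and of the maps indicated.
\begin{enumerate}[(i)]
\item There are a subspace $W$ of $U$ with $\dim\calS W\leq\dim W\leq2$, and a basis $(\tau_1,\dots,\tau_d)$ of $\calS_{|W}$ with $1\leq d\leq\dim W$, such that every operator of $\calS_{|W}$ outside of $\bigcup_i\K\tau_i$ has range $\calS W$. The maps are
$$s\longmapsto\sum_{i=1}^d g_i(a_i),\qquad\text{where } s_{|W}=\sum_{i=1}^d a_i\tau_i,$$
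and the $g_i:\K\to\im\tau_i$ are arbitrary homomorphisms.
\item $\K$ has characteristic $2$ and, in suitable bases, the first two columns of the matrices of $\calS$ form the space of all matrices
$$\begin{bmatrix}a&b&0&0&\cdots&0\\0&a&b&0&\cdots&0\end{bmatrix}^T\qquad\text{with }(a,b)\in\K^2.$$
The maps are $s\mapsto\lambda\begin{bmatrix}a^2&0&b^2&0&\cdots&0\end{bmatrix}^T$, with $\lambda\in\K$.
\item $\K$ has characteristic $2$ and $\calS$ is represented by a subspace of $\Mats_r(\K)\vee\Mat_{n-r,p-r}(\K)$, with $2\leq r\leq5$. The maps are those of \eqref{diag}.
\end{enumerate}
\end{theo}

We do not describe the range-compatible homomorphisms on $\calS_{|W}$ for thin subspaces $W$ of higher dimension. Such a description must involve the arithmetic of $\K$. Indeed, if $\calT$ is a $3$-dimensional subspace of $\Mat_3(\K)$, range-compatibility on $\calT$ is a constraint exactly at the $\K$-points of the plane cubic $\det=0$, and $\calT\vee\Mat_{n-3,p-3}(\K)$ has codimension $3n-3$.

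\subsection{Strategy of proof, and structure of the article}

The proof of Theorem \ref{old} in \cite{dSPRC1} projects $V$ along well-chosen vectors and goes by induction on $n$. We use that theorem only for $n=2$. Our task is to find many pairs of linear forms $(y_0,y)$ for which the two-row space $\{(y_0s,ys)\mid s\in\calS\}$ has codimension at most $1$.

Section \ref{techniques} collects the basic techniques. Section \ref{regular} gives conditions under which some form $y$ satisfies $y\calS=U^\star$ and lies outside of a given hypersurface. The model for this is the bound of Atkinson and Lloyd on primitive spaces of bounded rank matrices \cite{AtkLloyd,Atk}, which assumes that the field is large. See \cite[Theorem 5.3]{dSPtri} for its formulation in terms of intransitive operator spaces, and \cite{Quinlan,dSPgivenrank} for the related bound $\binom n2$ on affine spaces of invertible matrices. We need a version with a polynomial side condition that is valid over small fields, and we prove it from scratch.

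Section \ref{proof} proves Theorem \ref{red} by induction on $p$. Theorems \ref{main} and \ref{third} are derived in Section \ref{small}, and Section \ref{reflexivity} deals with reflexivity.

\section{Main techniques}\label{techniques}

\subsection{Restriction techniques}

For a subspace $W$ of $U$, let $\calS^W$ be the space of all $s\in\calS$ that vanish on $W$, seen as a subspace of $\calL(U/W,V)$. The rank theorem gives
\begin{equation}\label{add}
\codim\calS=\codim\calS_{|W}+\codim\calS^W.
\end{equation}
For $y\in V^\star$, set
$$Z_\calS(y):=\{x\in U:\ \forall s\in\calS,\ ysx=0\}\qquad\text{and}\qquad\delta_\calS(y):=\dim Z_\calS(y).$$
We call $y$ \textbf{$\calS$-regular} if $\delta_\calS(y)=0$, that is, if $y\calS=U^\star$.

Whenever a non-zero form $y_0\in V^\star$ has been fixed, we set $V_0:=\Ker y_0$, we write $\overline y$ for the restriction of $y\in V^\star$ to $V_0$, and we consider
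$$\calS_{y_0}:=\{s\in\calS:\ y_0s=0\}\subset\calL(U,V_0).$$
Its target space has dimension $n-1$, and the rank theorem gives
\begin{equation}\label{row}
\codim\calS_{y_0}=\codim\calS-\delta_\calS(y_0).
\end{equation}

\begin{Def}
Let $\ell\geq0$. A subspace $\calS$ of $\calL(U,V)$ is \textbf{$\ell$-large} if $\codim\calS_{|W}<\nu_{n-\ell}(\dim W)$ for every non-zero subspace $W$ of $U$.
\end{Def}

This condition gets stronger as $\ell$ increases, and it passes to the restrictions $\calS_{|W}$. A space with no thin subspace is $0$-large.

\begin{lemma}[Maximal Subspace Lemma]\label{max}
Let $a,b,m$ be integers with $b\geq0$. Assume that a subspace $W$ of $U$, of dimension $t\geq b$, satisfies
$$\codim\calS_{|W}\geq a+\nu_m(\dim W-b),$$
and that no subspace strictly containing $W$ does. Set $\ell:=n-m+t-b$ and assume that $\ell\geq0$. Then $\calS^W$ is $\ell$-large.
\end{lemma}

\begin{proof}
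Let $W'\supsetneq W$ have dimension $t+t'$. By \eqref{add} applied to $\calS_{|W'}$, and by \eqref{nu},
$$\codim(\calS^W)_{|W'/W}=\codim\calS_{|W'}-\codim\calS_{|W}<\nu_m(t+t'-b)-\nu_m(t-b)=\nu_{n-\ell}(t').\qedhere$$
\end{proof}

\subsection{The case of two rows}

Here is the form in which we use Theorem \ref{old}.

\begin{lemma}\label{two}
Let $F$ be a range-compatible homomorphism on $\calS$. Let $y_0,y$ be linearly independent forms such that $y_0$ is $\calS$-regular and $\delta_{\calS_{y_0}}(\overline y)\leq1$. Then there exists $x\in U$ for which one of the following holds for all $s\in\calS$:
\begin{enumerate}[(i)]
\item $y_0F(s)=y_0sx$ and $yF(s)=ysx$;
\item $y_0F(s)=y_0sx+\alpha(y_0sx_0)$ and $yF(s)=ysx+\mu\,\alpha(y_0sx_0)$;
\item $y_0F(s)=y_0sx+\alpha(y_0sx_0)$ and $yF(s)=ysx+\alpha(ysx_1)$.
\end{enumerate}
In (ii) and (iii), $\alpha$ is a non-linear endomorphism of $(\K,+)$, and $x_0\neq0$ and $x_1$ are vectors of $U$ such that $ysx_0=y_0sx_1$ for all $s\in\calS$. In (ii), $x_1=\mu x_0$. In (iii), $x_1\notin\K x_0$, the field has characteristic $2$ and $\alpha$ is root-linear.
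\end{lemma}

\begin{proof}
The space $\calT:=\{(y_0s,ys)\mid s\in\calS\}\subset\calL(U,\K^2)$ has codimension $\delta_{\calS_{y_0}}(\overline y)\leq1$, and $(y_0F,yF)$ induces a range-compatible homomorphism on it. We apply Theorem \ref{old} with $n=2$.

If $\calT=\calL(U,\K^2)$, we get (i). Otherwise $\calT$ is defined by one equation $ysx_0=y_0sx_1$, and $x_0\neq0$ because $y_0$ is regular. If $x_1=\mu x_0$, then $\calT x_0=\K(1,\mu)$, and we get (i) or (ii). If $x_1\notin\K x_0$, then $\calT$ is represented by $\Mats_2(\K)\vee\Mat_{0,p-2}(\K)$ in any basis that starts with $(x_0,x_1)$, and we get (i) or (iii).
\end{proof}

\subsection{Symmetrizers}\label{symm}

Let $\iota$ be a symmetrizer of rank $r\geq1$. Take a basis $(y_1,\dots,y_n)$ of $V^\star$ whose last $n-r$ vectors span $\Ker\iota$, and extend $(\iota(y_1),\dots,\iota(y_r))$ to a basis of $U$. In the corresponding bases, $\calS$ is represented by a subspace of $\Mats_r(\K)\vee\Mat_{n-r,p-r}(\K)$, and in characteristic $2$ the map $\Delta_{\iota,\alpha}$ is represented by \eqref{diag}. In particular,
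\begin{equation}\label{symcodim}
\codim\calS_{|\im\iota}\geq nr-\binom{r+1}2=\nu_{n-1}(r).
\end{equation}
Note also that a map which is both linear and root-linear is zero, since some $\lambda\in\K$ satisfies $\lambda^2\neq\lambda$. Hence $\Delta_{\iota,\alpha}$ is linear only if it is zero.

\begin{lemma}\label{unique}
Assume that $\calS$ has no thin subspace. Then its non-zero symmetrizers have rank at least $2$, and they are proportional to one another.
\end{lemma}

\begin{proof}
By \eqref{symcodim}, the range of a rank $1$ symmetrizer would be thin. Assume now that $\iota$ and $\iota'$ are linearly independent symmetrizers.

Suppose first that $\iota(y)\wedge\iota'(y)=0$ for all $y$. Choose $z_1,z_2$ such that $\iota(z_1),\iota(z_2)$ are linearly independent, and write $\iota'(z_i)=\lambda_i\iota(z_i)$. Polarizing the identity at $(z_1,z_2)$ gives $\lambda_1=\lambda_2$. Polarizing it at $(z_i,y)$ then gives $\iota(z_i)\wedge(\iota'-\lambda_1\iota)(y)=0$ for $i=1,2$ and all $y$. Hence $\iota'=\lambda_1\iota$, which is false.

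So there exists $y_1$ such that $\iota(y_1),\iota'(y_1)$ are linearly independent. Set $W:=\im\iota+\im\iota'$ and $t:=\dim W$. We extend $y_1$ to a basis $(y_1,\dots,y_n)$ of $V^\star$ in such a way that the spaces
$$W_i:=\Vect\{\iota(y_j),\iota'(y_j)\mid j\leq i\}$$
increase strictly until they reach $W$. Thus $\dim W_i\geq\min(i+1,t)$. If $s\in\calS$ is such that $y_1s,\dots,y_is$ vanish on $W$, then $s$ vanishes on $W_i$ by the definition of a symmetrizer. Counting row by row, we find $\dim\calS_{|W}\leq t+\sum_{i=1}^{n-1}(t-\dim W_i)$. Hence
$$\codim\calS_{|W}\geq\sum_{i=1}^{n-1}\min(i+1,t)=\nu_n(t)-1,$$
and $W$ is thin, a contradiction.
\end{proof}

\section{Regular linear forms}\label{regular}

\subsection{Existence of regular forms}

The degree of a polynomial function is the least degree of a polynomial that represents it. We start with three observations, in which $y_0\neq0$ and $W$ is a $t$-dimensional subspace of $U$.

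\begin{itemize}
\item[(O1)] \emph{Let $g$ be a non-zero polynomial function on $V^\star$. There is a non-zero polynomial function $g'$ on $V_0^\star$, with $\deg g'\leq\deg g$, such that every $z$ with $g'(z)\neq0$ has an extension $y\in V^\star$ with $g(y)\neq0$. If $g$ is not affine on some line directed by $y_0$, one can require that $\deg g'\leq\deg g-2$.}

Indeed, choose $v_0$ with $y_0(v_0)=1$ and write $g(y)=\sum_{j}y(v_0)^jg_j(\overline y)$, with exponents $j<\#\K$ and $\deg g_j\leq\deg g-j$. Any non-zero $g_j$ will do. Under the additional assumption, there is one with $j\geq2$.

\item[(O2)] \emph{If $\dim(Z_\calS(y_1)\cap W)\leq d\leq t$, there is a polynomial function $h$ on $V^\star$ of degree at most $t-d$ such that $h(y_1)\neq0$, and $\dim(Z_\calS(y)\cap W)\leq d$ whenever $h(y)\neq0$.}

Take for $h$ a suitable minor $\det(ys_jx_i)$ of order $t-d$, with $s_j\in\calS$ and $x_i\in W$.

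\item[(O3)] \emph{One has $Z_\calS(y)\subset Z_{\calS_{y_0}}(\overline y)$. If $\overline y$ is $(\calS_{y_0})^W$-regular, then $Z_\calS(y)\subset W$.}

This is immediate from the definitions.
\end{itemize}

\begin{prop}\label{key}
Let $e\in\{1,2\}$ be such that $\#\K\geq e+2$. Let $\calS$ be a linear subspace of $\calL(U,V)$, and $f$ a non-zero polynomial function on $V^\star$.
\begin{enumerate}[(a)]
\item Let $c\geq1$. Assume that $\deg f\leq e$ and that $\delta_\calS(y)\geq c$ whenever $f(y)\neq0$. Then some subspace $W$ of $U$, of dimension $t\geq c$, satisfies
$$\codim\calS_{|W}\geq n(c-1)+\nu_n(t-c+1).$$
\item If $\calS$ is $\ell$-large and $\deg f\leq2\ell+e$, then $f(y)\neq0$ for some $\calS$-regular form $y$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both statements together by induction on $n+p$.

\medskip
\noindent\textbf{Proof of (a).} If $n=0$, take $W=U$. Assume that $n\geq1$. As $\K$ has at least $e+1$ non-zero elements, each homogeneous component of $f$ is a linear combination of functions $y\mapsto f(\mu y)$ with $\mu\neq0$. Since $\delta_\calS(\mu y)=\delta_\calS(y)$, we may replace $f$ with a non-zero component, and then with a non-zero linear function if that component is constant. So we assume that $f$ is homogeneous of positive degree.

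Choose $y_0$ with $f(y_0)\neq0$ and $\delta_\calS(y_0)$ minimal. The conclusion gets stronger as $c$ increases, so we may assume that $c=\delta_\calS(y_0)$. Set $Z_0:=Z_\calS(y_0)$. If $\calS Z_0=\{0\}$, then $W=Z_0$ works. Otherwise we choose a non-zero vector $v\in\calS Z_0$, and note that $v\in V_0$.

\emph{Step 1: if $y(v)\neq0$, then $\delta_{\calS_{y_0}}(\overline y)\geq c+1$.} The polynomial $\lambda\mapsto f(y+\lambda y_0)$ has degree at most $e$ and leading coefficient $f(y_0)\neq0$. So $f$ is non-zero at two distinct points $y_1,y_2$ of $y+\K y_0$. The spaces $Z_\calS(y_1)$ and $Z_\calS(y_2)$ have dimension at least $c$ and lie in $Z_{\calS_{y_0}}(\overline y)$. If the latter had dimension at most $c$, they would be equal, hence included in $Z_\calS(y_1-y_2)=Z_0$, hence equal to $Z_0$. This would give $y(v)=y_1(v)=0$.

\emph{Step 2.} By induction, we can apply (a) to $\calS_{y_0}$, the function $z\mapsto z(v)$ and the integer $c+1$. We get a subspace $W$, of dimension $t\geq c+1$, such that
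$$\codim(\calS_{y_0})_{|W}\geq(n-1)c+\nu_{n-1}(t-c).$$
We take $W$ maximal with this property. If $W=U$, then \eqref{row} and \eqref{nu} give
$$\codim\calS\geq nc+\nu_{n-1}(p-c)=n(c-1)+\nu_n(p-c+1),$$
and we are done.

\emph{Step 3.} Assume that $W\neq U$. By Lemma \ref{max}, the space $(\calS_{y_0})^W$ is $(t-c)$-large. Suppose that some $y_1$ satisfies $f(y_1)\neq0$ and $\dim(Z_\calS(y_1)\cap W)\leq c-1$, and take $h$ as in (O2) with $d=c-1$. The function $fh$ is non-zero, and its degree is at most $e+t-c+1\leq2(t-c)+e$. By (O1) and by (b) for $(\calS_{y_0})^W$, there exists $y$ such that $f(y)h(y)\neq0$ and $\overline y$ is $(\calS_{y_0})^W$-regular. Then $Z_\calS(y)\subset W$ by (O3), so $\delta_\calS(y)\leq c-1$, contradicting our assumption.

Thus $\calS_{|W}$ satisfies the assumptions of (a), and we conclude by induction.

\medskip
\noindent\textbf{Proof of (b).} If $\deg f\leq e$, this follows from (a) with $c=1$. So we assume that $\deg f>e$, whence $\ell\geq1$ and $f$ is not affine. Suppose that $f$ vanishes at every $\calS$-regular form.

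As $\#\K>2$, a function that is affine on every affine line is affine. Hence there exists $y_0\neq0$ such that $f$ is not affine on some line directed by $y_0$. Let $f'$ be given by (O1), with $\deg f'\leq2(\ell-1)+e$. By (O3), $f'$ vanishes at every $\calS_{y_0}$-regular form. By induction, $\calS_{y_0}$ is not $(\ell-1)$-large. So there is a subspace $W$, of dimension $t\geq1$, such that
$$\codim(\calS_{y_0})_{|W}\geq\nu_{n-\ell}(t),$$
and we take it maximal. By \eqref{row} and the $\ell$-largeness of $\calS$, we have $W\neq U$. By Lemma \ref{max}, $(\calS_{y_0})^W$ is $(\ell-1+t)$-large.

We now construct a non-zero polynomial function $g$ on $V_0^\star$, of degree at most $2(\ell-1+t)+e$, such that every $z$ with $g(z)\neq0$ has an extension $y$ with $f(y)\neq0$ and $Z_\calS(y)\cap W=\{0\}$.

\textbf{Case 1: $t\geq2$.} By induction, some $\calS_{|W}$-regular form $y_1$ satisfies $f(y_1)\neq0$. Take $h$ as in (O2) with $d=0$, and let $g$ be given by (O1) applied to $fh$. Its degree is at most $2\ell+e+t\leq2(\ell-1+t)+e$.

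\textbf{Case 2: $t=1$.} By \eqref{row}, the subspace $(\calS_{|W})_{y_0}$ of $\calL(W,V_0)$ has codimension less than $\nu_{n-\ell}(1)$, so it is $(\ell-1)$-large. By induction, there are $z_1\in V_0^\star$ and $v\in\calS W\cap V_0$ such that $f'(z_1)z_1(v)\neq0$. We take $g(z):=f'(z)z(v)$, whose degree is less than $2\ell+e$.

In both cases, the induction hypothesis gives a $(\calS_{y_0})^W$-regular form $z$ with $g(z)\neq0$. By (O3), the corresponding extension $y$ is $\calS$-regular. Since $f(y)\neq0$, this is a contradiction.
\end{proof}

\subsection{The Support Lemma}

\begin{lemma}[Support Lemma]\label{support}
Let $F$ be a range-compatible homomorphism on $\calS$, and let $W\subset U$ and $V'\subset V$ be subspaces. Let $\calS'$ be a subspace of $\calS$ whose operators vanish on $W$ and take their values in $V'$. Assume that $\calS'$ is $\ell$-large in $\calL(U/W,V')$ and that $F$ vanishes on $\calS'$. Then $F(s)\in s(W)$ for every $s\in\calS$ such that $\dim(s(W)\cap V')\leq\ell$.
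\end{lemma}

\begin{proof}
Suppose that the class $w$ of $F(s)$ in $V/s(W)$ is non-zero. Let $V''$ be the image of $V'$ in $V/s(W)$, and $\calS''\subset\calL(U/W,V'')$ the projection of $\calS'$. Projecting does not increase the codimension of any restriction, and $\dim V''\geq\dim V'-\ell$. So $\calS''$ is $0$-large.

By Proposition \ref{key}(b), there is an $\calS''$-regular form on $V''$, which can be chosen non-zero at $w$ if $w\in V''$. In any case, it extends to a form on $V/s(W)$ that is non-zero at $w$. This yields $y\in V^\star$ such that $ys$ vanishes on $W$, $yF(s)\neq0$ and $y\calS'=(U/W)^\star$. Choose $\sigma\in\calS'$ with $y\sigma=-ys$. Then $y(s+\sigma)=0$, whereas $yF(s+\sigma)=yF(s)\neq0$. This contradicts range-compatibility.
\end{proof}

\section{Proof of the Reduction Theorem}\label{proof}

\subsection{Setting the induction up}

We argue by induction on $p$, for all target spaces at once. The case $p=0$ is trivial, so we assume that $p\geq1$.

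\begin{claim}\label{c1}
If $\dim U'<p$ and $\calS'\subset\calL(U',V')$ is $1$-large, then every range-compatible homomorphism on $\calS'$ is local.
\end{claim}

\begin{proof}
We may assume that $U'\neq\{0\}$, so that $n':=\dim V'\geq2$. Since $\nu_{n'-1}(t)\leq\nu_{n'}(t)-1$ for $t\geq1$, the space $\calS'$ has no thin subspace. By \eqref{symcodim}, it has no non-zero symmetrizer. The induction hypothesis applies.
\end{proof}

Let $F$ be a range-compatible homomorphism on $\calS$. Assume first that $W$ is a maximal thin subspace, of dimension $t$. By Lemma \ref{max}, $\calS^W$ is $t$-large. By Claim \ref{c1}, we may subtract a local map from $F$ so that it vanishes on $\calS^W$. The Support Lemma, with $V'=V$, gives $F(s)\in s(W)$ for all $s\in\calS$. This proves statement (a).

From now on, we assume that $\calS$ has no thin subspace. In particular, $\calS$ is $0$-large, $\dim\calS x\geq2$ for all $x\neq0$, and $n\geq2$.

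Let us call $F$ \textbf{standard} if it is local, or if $\K$ has characteristic $2$ and $F$ is the sum of a local map and of some $\Delta_{\iota,\alpha}$. By Lemma \ref{unique}, and since $\Delta_{\lambda\iota,\alpha}=\Delta_{\iota,\alpha(\lambda\,\cdot)}$, it remains to prove that $F$ is standard. We may subtract local maps from $F$ at will.

If $F$ is local modulo a proper subspace $W$, then it is standard by induction: $\calS_{|W}$ has no thin subspace, and its symmetrizers are symmetrizers of $\calS$. So we assume:
\begin{itemize}
\item[(H)] $F$ is not local modulo any proper subspace of $U$.
\end{itemize}

\subsection{Adapted forms}

\begin{claim}\label{c2}
Let $y_0$ be $\calS$-regular. Then every subspace $W$ of $U$ of dimension $t\geq2$ satisfies
$$\codim(\calS_{y_0})_{|W}<n-1+\nu_{n-1}(t-1).$$
\end{claim}

\begin{proof}
Assume the contrary, and take a maximal counterexample $W$. If $W=U$, then $\codim\calS\geq\nu_n(p)-1$ by \eqref{row} and \eqref{nu}, so $U$ is thin. Hence $W\neq U$.

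By Lemma \ref{max}, the subspace $(\calS_{y_0})^W$ of $\calL(U/W,V_0)$ is $(t-1)$-large. By Claim \ref{c1}, we may assume that $F$ vanishes on it. The Support Lemma then gives, for all $s\in\calS$,
\begin{equation}\label{bad}
F(s)\notin s(W)\ \Longrightarrow\ s(W)\subset V_0\ \text{ and }\ \dim s(W)=t.
\end{equation}

For $y\in V^\star$, set $\calN_y:=\{s\in\calS:\ ys_{|W}=0\}$. This subspace has codimension at most $t$ in $\calS$, with equality for $y=y_0$. Say that $y$ is \emph{bad} if $yF$ does not vanish on $\calN_y$. In that case, \eqref{bad} shows that $\calN_{y_0}$ contains all the elements of $\calN_y$ outside of the proper subgroup $\calN_y\cap\Ker(yF)$. These elements generate the group $\calN_y$. Comparing dimensions, we find that $\calN_y=\calN_{y_0}$ for every bad form $y$.

By (H), there are $y_*\in V^\star$ and $s_*\in\calN_{y_*}$ such that $y_*F(s_*)\neq0$. Thus $y_*$ is bad and $s_*\in\calN_{y_0}$. It follows that \emph{every bad form vanishes on $s_*(W)$}, which has dimension $t$ by \eqref{bad}. We show that the bad forms cannot be confined in this way.

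Fix a basis $(x_1,\dots,x_t)$ of $W$. As $\calN_{y_*}$ has codimension $t$ in $\calS$, there are $s_1,\dots,s_t\in\calS$ such that the matrix $A(y):=(ys_jx_i)_{i,j}$ equals $I_t$ at $y=y_*$. Let $B(y)$ be the column $(ys_*x_i)_i$, and set
$$\sigma(y):=\det A(y)\,s_*-\sum_{j=1}^t\bigl(\operatorname{adj}A(y)\,B(y)\bigr)_j\,s_j,\qquad\theta(y):=yF(\sigma(y)).$$
Then $\sigma(y)\in\calN_y$ for all $y$, and $\sigma(y_*)=s_*$. Hence $\theta(y_*)\neq0$, and $\theta(y)=0$ unless $y$ vanishes on $s_*(W)$.

For $u\in V^\star$ and a map $H$ from $V^\star$ to an abelian group, set $D_uH(y):=H(y+u)-H(y)$. The map $\sigma$ is polynomial of degree at most $t$, so it is annihilated by any product of $t+1$ operators $D_u$. The same holds for $H:=F\circ\sigma$, since $F$ is additive. The formula
$$D_u\theta(y)=y\bigl(D_uH(y)\bigr)+u\bigl(H(y+u)\bigr)$$
shows, by iteration, that $\theta$ is annihilated by any product of $t+2$ operators $D_u$.

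Now choose $u_1,\dots,u_t\in V^\star$ whose restrictions form a basis of $s_*(W)^\star$, and choose $b\in\K\setminus\{0,-1\}$. No non-empty subfamily of $(u_1,bu_1,\dots,u_t,bu_t)$ has a sum that vanishes on $s_*(W)$. Therefore
$$\bigl(D_{u_1}D_{bu_1}\cdots D_{u_t}D_{bu_t}\theta\bigr)(y_*)=\theta(y_*)\neq0.$$
As $2t\geq t+2$, this is a contradiction.
\end{proof}

Given an $\calS$-regular form $y_0$, we say that $y\in V^\star\setminus\K y_0$ is \textbf{adapted} if $\delta_{\calS_{y_0}}(\overline y)\leq1$. These are the forms to which Lemma \ref{two} applies. Combining Claim \ref{c2} with Proposition \ref{key}(a), applied to $\calS_{y_0}$ with $c=2$, we obtain:

\begin{claim}\label{c3}
No non-zero linear function on $V_0^\star$ vanishes at $\overline y$ for all adapted $y$. In particular, $y_0$ and the adapted forms span $V^\star$. If $\#\K\geq4$, the first statement also holds for quadratic forms on $V_0^\star$.
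\end{claim}

\subsection{Completing the proof for linear maps}

Assume that $F$ is linear. By Proposition \ref{key}(b), there is an $\calS$-regular form $y_0$. As $y_0F(s)$ is a linear function of $y_0s$, we may subtract a local map so that $y_0F=0$. For an adapted form $y$, we are then in case (i) of Lemma \ref{two}, and $x=0$ because $y_0$ is regular. Hence $yF=0$. By Claim \ref{c3}, $F=0$.

\subsection{Completing the proof for non-linear homomorphisms}

Assume that $F$ is non-linear. Then $\K$ is not a prime field, so $\#\K\geq4$. The forms $y$ for which $yF$ is linear constitute a proper subspace of $V^\star$. By Proposition \ref{key}(b), we can choose an $\calS$-regular form $y_0$ outside of it. Write $y_0F(s)=\Phi(y_0s)$, where $\Phi:U^\star\to\K$ is additive and non-linear.

Every adapted form falls into case (ii) or (iii) of Lemma \ref{two}, and gives an expression
$$\Phi(\varphi)=\varphi(x)+\alpha(\varphi(x_0))$$
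with $\alpha$ non-linear. The hyperplane $\{\varphi:\varphi(x_0)=0\}$ is then the only hyperplane of $U^\star$ on which $\Phi$ is linear. So the line $\K x_0$ does not depend on the adapted form, and after rescaling we may assume that $x_0$ does not either.

The forms $y$ for which some $x_1\in U$ satisfies $ysx_0=y_0sx_1$ for all $s\in\calS$ constitute a subspace of $V^\star$. It contains $y_0$ and the adapted forms, so it equals $V^\star$. Since $y_0$ is regular, $x_1$ is unique. We obtain a linear map $\iota:V^\star\to U$ such that $\iota(y_0)=x_0$ and
\begin{equation}\label{iota}
\forall s\in\calS,\ \forall y\in V^\star,\quad ys\iota(y_0)=y_0s\iota(y).
\end{equation}

The kernel of $\iota$ is the annihilator of $\calS x_0$, so $\rk\iota=\dim\calS x_0\geq2$. Thus $\iota^{-1}(\K x_0)$ is a proper subspace of $V^\star$ that contains $y_0$. By Claim \ref{c3}, some adapted form lies outside of it, and this form falls into case (iii). Therefore $\K$ has characteristic $2$, and after subtracting a local map we have
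$$\Phi(\varphi)=\alpha(\varphi(x_0))$$
for a non-zero root-linear form $\alpha$, which we now fix.

\begin{claim}\label{c4}
If $y$ is adapted or $y=y_0$, then $yF(s)=\alpha(ys\iota(y))$ for all $s\in\calS$.
\end{claim}

\begin{proof}
This is known for $y_0$. Let $y$ be adapted, and denote by $x'$ and $\alpha'$ the data given by Lemma \ref{two}. Comparing the two expressions of $\Phi$, we find a scalar $\kappa$ such that $x'=\kappa x_0$ and $\alpha=\kappa\id+\alpha'$.

In case (iii), $\kappa\id$ is root-linear, so $\kappa=0$ and the result follows. In case (ii), we have $\iota(y)=\mu x_0$ and $ysx_0=\mu\,y_0sx_0$. Hence
$$yF(s)=\mu\kappa\,y_0sx_0+\mu\,\alpha'(y_0sx_0)=\mu\,\alpha(y_0sx_0)=\alpha(\mu^2\,y_0sx_0)=\alpha(ys\iota(y)).\qedhere$$
\end{proof}

\begin{claim}
The map $\iota$ is a symmetrizer of $\calS$.
\end{claim}

\begin{proof}
Choose a basis $(y_0,y_1,\dots,y_{n-1})$ of $V^\star$ in which $y_1,\dots,y_{n-1}$ are adapted. Set $Y:=\Vect(y_1,\dots,y_{n-1})$, which we identify with $V_0^\star$ by restriction. For $s\in\calS$, define a quadratic form on $Y$ by
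$$q_s(y):=ys\iota(y)-\sum_{i=1}^{n-1}\mu_i^2\,y_is\iota(y_i),\qquad\text{where }y=\sum_{i=1}^{n-1}\mu_iy_i.$$
If $y\in Y$ is adapted, Claim \ref{c4} gives, for all $\lambda\in\K$,
$$\alpha\bigl(\lambda q_s(y)\bigr)=yF(\lambda s)-\sum_{i=1}^{n-1}\mu_i\,y_iF(\lambda s)=0.$$
As $\alpha\neq0$, this forces $q_s(y)=0$. Adaptedness depends only on $\overline y$, so Claim \ref{c3} yields $q_s=0$.

Hence $y\mapsto ys\iota(y)$ is additive on $Y$. In characteristic $2$, this means that $(y,y')\mapsto ys\iota(y')$ is symmetric on $Y$. By \eqref{iota}, it is symmetric on $V^\star$.
\end{proof}

The map $\Delta_{\iota,\alpha}$ is therefore defined, and Claims \ref{c3} and \ref{c4} show that $F=\Delta_{\iota,\alpha}$. So $F$ is standard, and Theorem \ref{red} is proved.

\section{Spaces with small codimension}\label{small}

\subsection{Proof of Theorem \ref{main}}

The assumption reads $\codim\calS\leq\nu_n(k+1)-2$. By \eqref{add}, a thin subspace of dimension $t$ forces $\codim\calS\geq\nu_n(t)-1$. So every thin subspace has dimension at most $k$.

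If there is a thin subspace, Theorem \ref{red}(a) gives outcome (i). Otherwise, Theorem \ref{red}(b) and Section \ref{symm} give either outcome (i) with $W=\{0\}$, or outcome (ii).

\subsection{Proof of Theorem \ref{third}}

We apply Theorem \ref{main} with $k=2$. Consider first outcome (ii). If $r\geq6$, then $n\geq6$ and $\codim\calS\geq\nu_{n-1}(6)=6n-21>3n-5$. So $r\leq5$, and we are in situation (iii).

In outcome (i), set $\calT:=\calS_{|W}$, which is non-zero since there is a non-local map. We must determine the range-compatible homomorphisms $G$ on $\calT$. Note that whenever a basis $(\tau_i)$ is as in situation (i), these are exactly the maps listed there. Indeed, the condition $G(\K\tau_i)\subset\im\tau_i$ is necessary, and it is sufficient because all the other operators have range $\calS W$.

If $\dim\calT=1$, we are thus in situation (i). It remains to treat the case $\dim W=\dim\calT=2$. Set $m:=\dim\calS W\leq4$, and regard $\calS W$ as the target space. We will use two facts. First, each entry of $G$ is an additive function of the corresponding row. Second, if two rows form a block $\begin{bmatrix}a&0\\b&0\end{bmatrix}$ or $\begin{bmatrix}0&a\\0&b\end{bmatrix}$, then the corresponding entries $g(a)$ and $h(b)$ satisfy $bg(a)=ah(b)$, so that $g=h=\lambda\id$ for some $\lambda\in\K$.

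\medskip
\noindent\textbf{Case 1: $m\leq2$.} If $m=1$, any basis of $\calT$ puts us in situation (i). If $m=2$, the determinant is a quadratic form on the plane $\calT$. If it vanished, the non-zero operators of $\calT$ would have rank $1$ and a common kernel, and $G$ would always be local by the second fact. So it is non-zero and has at most two isotropic lines. A basis that contains a generator of each of them puts us in situation (i).

\medskip
\noindent\textbf{Case 2: $m\geq3$.} The kernel of the evaluation map $\calT\otimes W\to\calS W$ is zero or is spanned by a tensor of rank $1$ or $2$. Accordingly, $\calT$ is represented by the matrices of one of the forms
$$\begin{bmatrix}a&0\\b&0\\0&a\\0&b\end{bmatrix},\qquad\begin{bmatrix}a&0\\0&a\\0&b\end{bmatrix},\qquad\begin{bmatrix}a&0\\b&a\\0&b\end{bmatrix},\qquad\text{with }(a,b)\in\K^2.$$
For the first form, $G$ is always local by the second fact, which is excluded. For the second form, $G$ is the sum of a local map and of $\begin{bmatrix}g(a)&0&0\end{bmatrix}^T$ for some additive $g$. This is situation (i), with $W$ replaced by the line spanned by its first basis vector.

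For the third form, write $G=\begin{bmatrix}f_1(a)&g(a)+h(b)&f_3(b)\end{bmatrix}^T$ with additive $f_1,g,h,f_3$. The row $(b^2,-ab,a^2)$ annihilates the matrix, so
$$b^2f_1(a)-ab\bigl(g(a)+h(b)\bigr)+a^2f_3(b)=0.$$
Taking $b=1$ shows that $a\mapsto ag(a)-a^2f_3(1)$ is additive. Comparing its values at $a$, $1$ and $a+1$ gives $g(a)=a\,(2f_3(1)-g(1))$. So $g$ is linear, and likewise $h$ is linear. Subtracting a local map, we may assume that $g=h=0$. Then $f_1(a)=\lambda a^2$ and $f_3(b)=-\lambda b^2$ for some $\lambda\in\K$.

Outside of characteristic $2$, additivity forces $\lambda=0$, so $G$ is always local, which is excluded. In characteristic $2$, the map $\begin{bmatrix}a^2&0&b^2\end{bmatrix}^T$ is additive. It is also range-compatible, being the product of the matrix with $\begin{bmatrix}a&b\end{bmatrix}^T$. This is situation (ii), and Theorem \ref{third} is proved.

\section{Application to algebraic reflexivity}\label{reflexivity}

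Let $E$ be a finite-dimensional vector space and $\calA$ a linear subspace of $\calL(E,V)$. The reflexive closure $\calR(\calA)$ consists of the operators $g$ such that $g(z)\in\calA z$ for all $z\in E$. We write $\Ker\calA$ for the intersection of the kernels of the operators of $\calA$. Using the duality of \cite[Section 1.1]{dSPRC1}, we show that any failure of reflexivity is carried by a subspace with a large common kernel.

\begin{theo}
There is a subspace $\calB$ of $\calA$ such that, with $t:=\dim\calB$,
$$\calR(\calA)=\calA+\calR(\calB)\qquad\text{and}\qquad\dim(E/\Ker\calB)\leq\binom t2+1.$$
One can take $t\leq k$ whenever $0\leq k\leq n$ and
$$\dim(E/\Ker\calA)\geq n\dim\calA-(k+1)n+\binom{k+1}2+2.$$
\end{theo}

\begin{proof}
For $z\in E$, let $\widehat z:\calA\to V$ be the evaluation at $z$, and set $\calS:=\{\widehat z\mid z\in E\}\subset\calL(\calA,V)$. For every subspace $\calB$ of $\calA$, we have $\dim\calS_{|\calB}=\dim(E/\Ker\calB)$.

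Let $\calB$ be a maximal thin subspace for $\calS$, or $\{0\}$ if there is none. The bounds on $\dim(E/\Ker\calB)$ and on $t$ follow as in the proof of Theorem \ref{main}.

Each $g\in\calR(\calA)$ defines a range-compatible linear map $\widehat z\mapsto g(z)$ on $\calS$. By Theorem \ref{red} and Section \ref{symm}, this map is local modulo $\calB$. So there exists $f\in\calA$ such that $g(z)-f(z)\in\calB z$ for all $z\in E$, that is, $g-f\in\calR(\calB)$. The reverse inclusion is obvious.
\end{proof}

For $k=1$, this is the sufficient condition for reflexivity given in \cite{dSPRC1}, since spaces of dimension at most $1$ are reflexive. For $k=2$, it reduces the computation of $\calR(\calA)$ to that for a space of dimension at most $2$. The non-reflexive spaces of dimension $2$ are classified in \cite{BK,dSPRC2}, and the linear maps found in Section \ref{small} correspond to that classification.

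\begin{thebibliography}{99}

\bibitem{Atk}
M. D. Atkinson, Primitive spaces of matrices of bounded rank II,
\emph{J. Austral. Math. Soc. (Ser. A)} \textbf{34} (1983) 306--315.

\bibitem{AtkLloyd}
M. D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank,
\emph{J. Austral. Math. Soc. (Ser. A)} \textbf{30} (1980) 473--482.

\bibitem{BK}
J. Bra\v ci\v c, B. Kuzma, Reflexivity defect of spaces of linear operators,
\emph{Linear Algebra Appl.} \textbf{430} (2009) 344--359.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman,
\emph{Linear Algebra Appl.} \textbf{434} (2011) 1580--1587.

\bibitem{dSPgivenrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace,
\emph{Linear Algebra Appl.} \textbf{435} (2011) 147--151.

\bibitem{dSPclass}
C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank,
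\emph{Israel J. Math.} \textbf{208} (2015) 219--259.

\bibitem{dSPRC1}
C. de Seguins Pazzis, Range-compatible homomorphisms on matrix spaces,
\emph{Linear Algebra Appl.} \textbf{484} (2015) 237--289; arXiv:1307.3574.

\bibitem{dSPRC2}
C. de Seguins Pazzis, Range-compatible homomorphisms over fields with two elements, arXiv:1407.4077.

\bibitem{dSPquasi}
C. de Seguins Pazzis, Quasi-range-compatible affine maps on large operator spaces, arXiv:1505.02315.

\bibitem{dSPsym}
C. de Seguins Pazzis, Range-compatible homomorphisms on spaces of symmetric or alternating matrices, arXiv:1506.07203.

\bibitem{dSPtri}
C. de Seguins Pazzis, Spaces of triangularizable matrices (III): Perfect non-quadratically closed fields with characteristic 2, arXiv:2608.28863.

\bibitem{dSPherm}
C. de Seguins Pazzis, Range-compatible homomorphisms on Hermitian matrices, arXiv:2609.20363.

\end{thebibliography}
\end{document}
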